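\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\newcommand{\lm}{\mbox{$\lambda$-matchable}}
\newcommand{\cG}{\mathcal{G}^*}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\xbar}{\overline{x}}

\title{$\lambda$-matchability in matching covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex $v$ is \emph{\lm} if some spanning subgraph has degree three at $v$ and degree one elsewhere. Raghul and Kothari proved that, in a $2$-connected cubic graph, the number $\lambda$ of such vertices is at least the total order $\beta$ of the bricks.

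We remove the hypothesis that the graph is cubic. When a vertex of degree $d$ is counted $d-2$ times, their inequality and their criterion for equality extend to all matching covered graphs. Without weights, the optimal bound is $\lambda\geqslant\beta-2b+2$, where $b\geqslant1$ is the number of bricks. We characterize the tight examples of both bounds. For cubic graphs, we determine the exact minimum of $\lambda$ for every list of bricks and braces. We also give a sharp bound on the number of \lm\ pairs in bipartite matching covered graphs, and an exact formula that improves the known bound in the $3$-connected cubic case.
\end{abstract}

\section{Matching covered graphs and $\lambda$-matchability}

Our terminology is that of Lucchesi and Murty \cite{LM}, and most of our notation comes from Raghul and Kothari \cite{RK}. Graphs may have parallel edges but no loops. We write $n(G)$ and $m(G)$ for the numbers of vertices and edges, $d(v)$ for the degree of $v$, and $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. The \emph{cut} $\partial(X)$ consists of the edges between its \emph{shores} $X$ and $\Xbar$. It is a \emph{$k$-cut} if it has $k$ edges, and \emph{nontrivial} if both shores have at least two vertices. Its \emph{contractions} $G/X\to x$ and $G/\Xbar\to\xbar$ arise by shrinking a shore to one vertex, and we say that $G$ is obtained by \emph{splicing} them at $x$ and $\xbar$. We often identify a component with its vertex set, and call it \emph{trivial} if it has one vertex.

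A graph with a perfect matching is \emph{matchable}. A \emph{matching covered} graph is a connected graph on at least two vertices in which every edge lies in a perfect matching. Such a graph has no cut vertex, and splicing two of them gives another.

A \emph{$v$-matching} of $G$ is a spanning subgraph with degree three at $v$ and degree one elsewhere. If one exists, $v$ is \emph{\lm}. Let $\Lambda(G)$ be the set of these vertices and $\lambda(G):=|\Lambda(G)|$. In cubic graphs, they were used by Kr\'al', Sereni and Stiebitz \cite{KSS} to count perfect matchings. Chen, Lu and Zhang \cite{CLZ} showed that $\lambda\geqslant4$ for $2$-connected nonbipartite cubic graphs, and Raghul and Kothari \cite{RK} replaced this constant by a bound that we recall below.

Our approach is through the canonical partition. A \emph{barrier} of a matching covered graph $G$ is a set $S$ such that $G-S$ has exactly $|S|$ odd components. We call the maximal barriers the \emph{classes} of $G$. A graph is \emph{factor-critical} if deleting any one vertex leaves a matchable graph. The next theorem is due to Kotzig and Lov\'asz; see \cite[Section 5.2]{LP} or \cite[Chapter 3]{LM}.

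\begin{theorem}\label{canonical}
The classes of a matching covered graph $G$ partition $V(G)$. Distinct vertices $u,v$ lie in different classes if and only if $G-u-v$ is matchable. Each class $S$ is stable, and $G-S$ has exactly $|S|$ components, all factor-critical.
\end{theorem}

Let $c(v)$ be the number of classes that meet $N(v)$. The following extends the criterion for cubic graphs in \cite[Theorem 2.3]{CLZ}.

\begin{lemma}\label{criterion}
Let $v$ be a vertex of a matching covered graph $G$. Then $c(v)\geqslant3$ if $v$ is \lm, and $c(v)=1$ otherwise.
\end{lemma}
\begin{proof}
If $u_1,u_2\in N(v)$ lie in different classes, adding $vu_1$ and $vu_2$ to a perfect matching of $G-u_1-u_2$ gives a $v$-matching. Conversely, let $vu_1,vu_2,vu_3$ be the edges at $v$ in a $v$-matching. The $u_i$ are distinct, and removing $vu_i$ and $vu_j$ leaves a perfect matching of $G-u_i-u_j$. So they lie in three different classes.
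\end{proof}

A \emph{pocket} is a pair $(S,K)$, where $S$ is a class and $K$ is a nontrivial component of $G-S$. For a subgraph $K$ of $G-S$, put $t_S(K):=|N(S)\cap V(K)|$. The next two identities let us count pockets in place of vertices.

\begin{theorem}\label{pockets}
A matching covered graph $G$ has exactly $\lambda(G)$ pockets, and
\[\sum_{v\in\Lambda(G)}\bigl(c(v)-2\bigr)=\sum_{\text{pockets }(S,K)}\bigl(t_S(K)-2\bigr).\]
\end{theorem}
\begin{proof}
There are $\sum_S|S|=n$ pairs $(S,K)$ with $S$ a class and $K$ a component of $G-S$. By Lemma~\ref{criterion}, those with $K$ trivial correspond bijectively to the vertices outside $\Lambda(G)$. This proves the first assertion. Next,
\[\sum_v\bigl(c(v)-1\bigr)=\sum_S\bigl(|N(S)|-|S|\bigr)=\sum_{(S,K)}\bigl(t_S(K)-1\bigr).\]
Vertices outside $\Lambda(G)$ and trivial components contribute zero. Subtract $\lambda(G)$ from both sides.
\end{proof}

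We now turn to the invariants in our bounds. A cut is \emph{tight} if every perfect matching has exactly one edge in it. A matching covered graph with no nontrivial tight cut is a \emph{brace} or a \emph{brick} according as it is bipartite or not. Repeatedly replacing a graph by its two contractions along a nontrivial tight cut ends in a list of bricks and braces. Lov\'asz \cite{Lov} proved that their underlying simple graphs, the \emph{bricks and braces of $G$}, do not depend on the choices made. Let $b(G)$ be the number of bricks of $G$, and $\beta(G)$ the sum of their orders.

We record such a decomposition by a \emph{decomposition tree}. Its nodes are the graphs in the final list, with their parallel edges. Each cut used is a tight cut of $G$ and creates two contraction vertices, called \emph{markers}; each is the \emph{twin} of the other. The two nodes containing them are joined by an edge of the tree.

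Two kinds of tight cuts will suffice for most inductions. First, let $B$ be a nonempty barrier. Every perfect matching matches $B$ bijectively with the components $K$ of $G-B$, so each $\partial(K)$ is tight. The graphs $G_K:=G/\overline K\to x_K$ are the \emph{$B$-fragments}. Shrinking all the components gives a bipartite matching covered graph, which has no bricks. Hence the bricks of $G$ are those of its $B$-fragments.

Second, let $G_1,G_2$ be disjoint matching covered graphs of order at least four. A \emph{$2$-sum} of them is obtained by choosing an edge in each, identifying the ends of these edges in pairs to form vertices $u$ and $v$, and deleting both edges. The result is matching covered. The cut $\partial(V(G_1)-v)$ is tight by parity, and its contractions are $G_1$ and $G_2$ up to edge multiplicities. So its bricks and braces are those of $G_1$ and $G_2$.

A matching covered graph of order at least four is \emph{bicritical} if all its classes are singletons. All its vertices are then \lm. Edmonds, Lov\'asz and Pulleyblank \cite{ELP} proved that the bricks are exactly the $3$-connected bicritical graphs. This has a standard consequence.

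\begin{proposition}\label{bicritical}
A bicritical graph that is not a brick is a $2$-sum of two smaller bicritical graphs.
\end{proposition}
\begin{proof}
Let $\{u,v\}$ separate $G$. The components of the matchable graph $G-u-v$ are even. Divide them into two nonempty groups, and form $G_1,G_2$ accordingly, each with a new edge $uv$. For distinct $y,z\in V(G_1)$, a perfect matching of $G-y-z$ uses edges of $G_2$ at both or neither of $u,v$. Using the new edge in the former case, we get a perfect matching of $G_1-y-z$. The same applies to $G_2$.
\end{proof}

The result that we set out to improve is the following \cite[Theorems 1.18 and 1.26]{RK}.

\begin{theorem}[Raghul and Kothari]\label{RKthm}
If $G$ is cubic and $2$-connected, then $\lambda(G)\geqslant\beta(G)$. If $G$ is also nonbipartite and $3$-connected, equality holds exactly when $\beta(G)=n(G)$.
\end{theorem}

As it stands, this fails for noncubic graphs: a $2$-sum of two copies of $K_4$ has $n=6$ and $\beta=8$. The remedy is to give each vertex $v$ the weight $d(v)-2$. Define
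\[n^*(G):=\sum_{v\in V(G)}\bigl(d(v)-2\bigr),\qquad
\lambda^*(G):=\sum_{v\in\Lambda(G)}\bigl(d(v)-2\bigr),\qquad
\beta^*(G):=\sum_{J}n^*(J),\]
where $J$ runs over the bricks of $G$. Bricks have minimum degree at least three, so $\beta^*\geqslant\beta$. Here is our main result.

\begin{theorem}\label{main}
Every matching covered graph $G$ satisfies $\lambda^*(G)\geqslant\beta^*(G)$. If $G$ is nonbipartite and has no nontrivial $2$-cut, equality holds if and only if $\beta^*(G)=n^*(G)$.
\end{theorem}

The bricks of a cubic graph are cubic \cite[Corollary 1.14]{RK}. For cubic graphs the stars may therefore be erased, and we recover Theorem~\ref{RKthm}. More generally, $\lambda\geqslant\beta$ whenever all \lm\ vertices have degree three. The proof is in Section~\ref{sec:vertices}, along with a constructive description of all tight examples, with or without $2$-cuts. There we also prove the optimal unweighted bound.

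\begin{theorem}\label{unweighted}
Every nonbipartite matching covered graph $G$ satisfies
\[\lambda(G)\geqslant\beta(G)-2b(G)+2,\]
with equality if and only if no class contains two \lm\ vertices. For every such $G$, equality is attained by some graph with the same bricks and braces.
\end{theorem}

For cubic graphs, Theorem~\ref{RKthm} can be sharpened by using the braces. The \emph{weight} of a brace $J$ of order at least six is $\omega(J):=n(J)/2-1$. Let $\omega(G)$ be the total weight of these braces of $G$, and let $q(G)$ be the number of its braces of order four. Counting vertices in a decomposition tree gives, for $n\geqslant4$,
\begin{equation}\label{order}
n-\beta=2(\omega-b+q+1).
\end{equation}
If a cubic graph has $n=\beta$, then $\lambda=\beta$ and there is nothing more to say. If $n>\beta$, then $\omega\geqslant b-q$. We may then define $\sigma(G)$ as the least total weight, not below $b-q$, of a possibly empty sublist of the braces of order at least six.

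\begin{theorem}\label{cubic}
Every $2$-connected nonbipartite cubic graph $G$ with $n(G)>\beta(G)$ satisfies
\[\lambda(G)\geqslant\beta(G)+\max\{0,\ \sigma(G)-b(G)+1\}.\]
For every such $G$, equality is attained by some $2$-connected cubic graph with the same bricks and braces.
\end{theorem}

Thus no better bound can be expressed in terms of the bricks and braces. For example, suppose that $G$ is $3$-connected, has one brick, and its smallest brace has order $2k$. Theorem~\ref{RKthm} gives $\lambda\geqslant\beta+1$, whereas the true minimum is $\beta+k-1$. We derive Theorem~\ref{cubic} from an exact formula in Section~\ref{sec:cubic}.

A bipartite matching covered graph $H[A,B]$ has no \lm\ vertex. Following \cite{CLZ,RK}, call a pair $(a,b)\in A\times B$ \emph{\lm} if there is an \emph{$(a,b)$-matching}, that is, a spanning subgraph with degree three at $a$ and $b$ and degree one elsewhere. Let $\rho(H)$ count these pairs. Let $b'(H)$ be the number of braces $J$ of $H$ of order at least six, and $\beta'(H)$ the sum of $(n(J)/2)^2$ over them. Raghul and Kothari \cite[Theorem 1.22]{RK} proved $\rho\geqslant\beta'+3b'-3\geqslant3n-9$ for $3$-connected bipartite cubic graphs.

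\begin{theorem}\label{pairs}
Let $H$ be a bipartite matching covered graph with $b'(H)\geqslant1$.
\begin{enumerate}
\item We have $\rho\geqslant\beta'-b'+1$. This is attained for every nonempty list of braces of order at least six.
\item If $H$ is cubic and $3$-connected, and its smallest brace has order $2k$, then
\[\rho\geqslant\beta'-b'+1+(k-1)(n/2-k).\]
This is attained for every nonempty list of cubic braces of a common order $2k\geqslant6$.
\end{enumerate}
\end{theorem}

In (ii), $n/2-k$ is the total weight of the other $b'-1$ braces. So the last term is at least $4(b'-1)$, which recovers the bound $\beta'+3b'-3$. It is strictly larger unless $H$ is a brace or all its braces are $K_{3,3}$. We do not know whether $\rho\geqslant3n-9$ holds for all $3$-connected bipartite matching covered graphs.

\section{\lm\ pairs in bipartite matching covered graphs}

Let $J[A,B]$ be a brace of order $2k\geqslant6$. We use two standard properties \cite[Theorems 5.16 and 5.17]{LM}. Deleting two vertices from each color class leaves a matchable graph. Also, $|N(Y)|\geqslant|Y|+2$ for every subset $Y$ of a color class with $1\leqslant|Y|\leqslant k-2$. Part (i) below is proved as in the cubic case \cite[Proposition 1.21]{RK}.

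\begin{lemma}\label{brace}
In a brace $J[A,B]$ of order at least six:
\begin{enumerate}
\item every pair $(a,b)\in A\times B$ is \lm, and
\item any three edges $ab_1,ab_2,ab_3$, with $a\in A$ and $b_1,b_2,b_3$ distinct, lie in an $(a,b_1)$-matching.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose distinct $b_1,b_2\in N(a)-b$ and distinct $a_1,a_2\in N(b)-a$. Add $ab_1,ab_2,ba_1,ba_2$ to a perfect matching of $J-a_1-a_2-b_1-b_2$.

(ii) Duplicate $b_1$ in $J-a-b_2-b_3$. Both color classes now have $k-1$ vertices. Hall's condition holds for nonempty proper subsets $Y$ of $A-a$ because $|N_J(Y)|\geqslant|Y|+2$, and for $A-a$ because $N_J(A-a)=B$. Take a perfect matching, identify the copies of $b_1$, and add the three given edges.
\end{proof}

The next lemma is a standard alternating path argument; Kothari and Murty \cite{KM} use one of this kind to lift subgraphs across tight cuts.

\begin{lemma}\label{theta}
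Let $e_1,e_2,e_3$ be three edges at a vertex $y$ of a bipartite matching covered graph. They lie in a $(y,y')$-matching for some vertex $y'$ of the opposite color.
\end{lemma}
\begin{proof}
Let $M_i$ be a perfect matching containing $e_i$, and let $Q$ be the cycle of $M_1\triangle M_2$ through $y$. Follow the cycle of $M_1\triangle M_3$ from $y$ along $e_3$ until it first returns to $Q$, say at $y'$, and call this walk $P$. Since $M_1$ matches $V(Q)$ to itself, the last edge of $P$ is in $M_3$. So $P$ has odd length and $y'$ has the opposite color to $y$. Thus $Q\cup P$ consists of three internally disjoint odd $yy'$-paths. Take the first, third, \dots, last edges of each, together with the edges of $M_1$ disjoint from $Q\cup P$.
\end{proof}

The contractions of a bipartite matching covered graph along a tight cut are bipartite, and the two contraction vertices receive opposite colors \cite[Proposition 2.1]{RK}.

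\begin{proof}[Proof of Theorem~\ref{pairs}(i)]
We use induction on the order. Lemma~\ref{brace}(i) settles braces. Otherwise, root a decomposition tree at a brace of order at least six, and let $J=H/\Xbar\to\xbar$ be a leaf other than the root. Put $H':=H/X\to x$, and name the colors so that $x$ has color $B$. Let $n(J)=2k$.

A \lm\ pair of $J$ or $H'$ that avoids the contraction vertex is \lm\ in $H$: extend by a perfect matching of the other contraction. Let $D$ be the bipartite graph whose edges are the \lm\ pairs $(a,b)$ of $H$ with $a\in\Xbar$ and $b\in X$. An $(a,x)$-matching of $H'$ and an $(\xbar,b)$-matching of $J$ with the same three edges in $\partial(X)$ combine to give such a pair.

Let $p$ be the number of vertices $a$ such that $(a,x)$ is \lm\ in $H'$. By Lemma~\ref{theta} applied to $J$, each has a neighbor in $D$. Hence $\rho(H)\geqslant\rho(H')$, which suffices if $k=2$.

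Suppose $k\geqslant3$. Take three edges of $\partial(X)$ with distinct ends in $X$. By Lemma~\ref{theta} they lie in an $(a,x)$-matching of $H'$ for some $a$, and by Lemma~\ref{brace}(ii) all three ends are adjacent to $a$ in $D$. So $N_J(\xbar)$, which has at least three vertices, lies in one component of $D$. Any other $b\in B\cap X$ has an $(\xbar,b)$-matching in $J$, whose edges at $\xbar$ form a triple of the kind just considered. So $b$ lies in this component too. The component thus has at least $p+k$ vertices, and
\[\rho(H)\geqslant\bigl(\rho(H')-p\bigr)+k(k-1)+(p+k-1)=\rho(H')+k^2-1.\]
This completes the induction.

For sharpness, join the given braces by $2$-sums. Exactly $\beta'-b'+1$ pairs lie within a summand. Any other pair $(a,b)$ is separated by two identified vertices $u\in A$ and $v\in B$. Let $A_1,B_1$ be the color classes of the side containing $a$, including $u$ and $v$, so that $|A_1|=|B_1|$. An $(a,b)$-matching would have $|B_1|+1$ edges from $A_1-u$ to $B_1$, which is impossible since $b\notin B_1$.
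\end{proof}

Now let $H[A,B]$ be cubic and $3$-connected, of order at least six. All nodes of its decomposition tree are cubic and $3$-connected \cite[Propositions 1.6 and 1.13]{RK}, and so have order at least six. Direct each tree edge away from the node containing its marker of color $B$. Write $J\preceq J'$ if a directed path, possibly of length zero, leads from $J$ to $J'$, and $J\prec J'$ if moreover $J\ne J'$.

\begin{theorem}\label{rhoexact}
With this notation, $\displaystyle\rho(H)=\beta'(H)-b'(H)+1+\sum_{J\prec J'}\omega(J)\,\omega(J')$.
\end{theorem}
\begin{proof}
Let $\partial(X)$ be a tight cut such that $x$ has color $B$. We use \cite[Lemma 2.2]{RK}, which says the following about a pair $(a,b)$. If it lies in one shore, it is \lm\ in $H$ exactly when it is so in the contraction containing it. If $a\in X$ and $b\in\Xbar$, it is not \lm. If $a\in\Xbar$ and $b\in X$, it is \lm\ exactly when both $(a,x)$ and $(\xbar,b)$ are \lm\ in their contractions. By induction, $(a,b)$ is \lm\ if and only if the nodes $J\ni a$ and $J'\ni b$ satisfy $J\preceq J'$.

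The nodes $J'\succeq J$ form a subtree, and their markers of color $B$ correspond bijectively to its edges. So these nodes contain $1+\sum_{J'\succeq J}\omega(J')$ vertices of $B$. Likewise, the nodes $J\preceq J'$ contain $1+\sum_{J\preceq J'}\omega(J)$ vertices of $A$. Summing over $a\in A$ gives
\[\rho(H)=|A|+\sum_{J'}\omega(J')\Bigl(1+\sum_{J\preceq J'}\omega(J)\Bigr).\]
Now use $|A|=1+\omega(H)$ and $\omega(J)^2+2\omega(J)=(n(J)/2)^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}(ii)]
Root the tree at a smallest brace. Every other node $J$ is comparable with its parent, and this pair contributes at least $(k-1)\omega(J)$ to the sum in Theorem~\ref{rhoexact}. The weights of these nodes add up to $n/2-k$, which proves the bound. If all braces have order $2k$, splice them in a chain, using two vertices of the same color in each inner brace. Only consecutive nodes are then comparable, and equality holds.
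\end{proof}

\section{\lm\ vertices in matching covered graphs}\label{sec:vertices}

As in \cite{RK}, we use induction over the fragments of a barrier $B$. In the cubic case, the contraction vertices that are lost can be compensated for by \lm\ vertices of $B$. We instead follow the pockets of the fragments into $G$. Throughout, $G$ is matching covered.

\begin{lemma}\label{fragment}
Let $B$ be a class and $K$ a component of $G-B$. The classes of $G_K$ are $\{x_K\}$ and the nonempty sets $S\cap K$, where $S$ is a class of $G$. Consequently, $\Lambda(G_K)-x_K=\Lambda(G)\cap K$.
\end{lemma}
\begin{proof}
Since $K$ is factor-critical, $\{x_K\}$ is a class. Let $u,v\in K$ be distinct. By parity, a perfect matching of $G-u-v$ has at least one edge from each component of $G-B$ to $B$, and hence exactly one. It therefore restricts to a perfect matching of $G_K-u-v$. Conversely, a perfect matching of $G_K-u-v$ extends to $G-u-v$ by means of a perfect matching of $G$ containing its edge at $x_K$. This identifies the classes. In particular, $c(v)$ is the same in both graphs for $v\in K$, and Lemma~\ref{criterion} applies.
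\end{proof}

\begin{lemma}\label{surplus}
Let $B$ be a class and $\cK$ a nonempty set of components of $G-B$. Deleting the members of $\cK$ from $G$ leaves at most $|\cK|$ components, each meeting $B$. If there are exactly $|\cK|$, each is a shore of a tight cut of $G$.
\end{lemma}
\begin{proof}
A remaining component $Z$ consists of some vertices of $B$ and some components of $G-B$. It contains all neighbors of the latter, so it meets $B$. Let $s(Z)$ be $|Z\cap B|$ minus the number of components of $G-B$ in $Z$. Every perfect matching has exactly $s(Z)$ edges in $\partial(Z)$. This cut is nonempty and $G$ is matching covered, so $s(Z)\geqslant1$. Finally, $\sum_Zs(Z)=|\cK|$.
\end{proof}

We now replace the quantity $t_S(K)-2$ of Theorem~\ref{pockets} by a lower estimate that is better suited to induction. Let $F$ be a connected graph with a set $T$ of \emph{terminals}. A vertex $v$ of a block $Q$ of $F$ is a \emph{port} of $Q$ if some path from $v$ to $T$, possibly of length zero, meets $Q$ only in $v$. With $p(Q)$ denoting the number of ports, define
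\[\gamma(F,T):=\sum_{\text{blocks }Q}\max\{0,\ p(Q)-2\}.\]
This number ignores edge multiplicities, and it does not decrease when terminals are added.

\begin{lemma}\label{gamma}
Let $F$ be connected and $T\subseteq V(F)$.
\begin{enumerate}
\item Suppose that $F$ is the union of connected subgraphs $F_1,\dots,F_r$, any two of which meet exactly in one fixed vertex $z$. Let $T_i:=T$ if $T\subseteq V(F_i)$, and $T_i:=(T\cap V(F_i))\cup\{z\}$ otherwise. Then $\gamma(F,T)=\sum_i\gamma(F_i,T_i)$.
\item We have $\gamma(F,T)\leqslant\max\{0,|T|-2\}$.
\item Shrink a connected subgraph of $F$ to one vertex, which is a terminal exactly when the subgraph contained one. Then $\gamma$ does not increase.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each block lies in some $F_i$, and has the same ports in $(F,T)$ as in $(F_i,T_i)$.

(ii) If $F$ has no cut vertex, the ports are the terminals. Otherwise, split $F$ at a cut vertex into smaller graphs $F_1,F_2$, and use (i) and induction. If $T$ lies on one side, say in $F_1$, then $T_1=T$ and $|T_2|\leqslant1$. If not, then $|T_1|,|T_2|\geqslant2$ and $|T_1|+|T_2|\leqslant|T|+2$. The bound follows in both cases.

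(iii) It suffices to contract one edge $e$, lying in a block $Q$. The other blocks keep their ports. The blocks of $Q/e$ together contribute $\gamma(Q/e,P)$, where $P$ is the image of the set of ports of $Q$. By (ii), this is at most $\max\{0,p(Q)-2\}$.
\end{proof}

For a class $S$ and a component $K$ of $G-S$, put $\gamma_S(K):=\gamma(K,N(S)\cap K)$. Let $\Gamma(G)$ be the sum of $\gamma_S(K)$ over all such pairs. Trivial components contribute zero. Every pocket has $t_S(K)\geqslant2$, because $G$ has no cut vertex. Theorem~\ref{pockets} and Lemma~\ref{gamma}(ii) therefore give
\begin{equation}\label{chain}
\lambda^*(G)\ \geqslant\sum_{v\in\Lambda(G)}\bigl(c(v)-2\bigr)\ =\sum_{\text{pockets }(S,K)}\bigl(t_S(K)-2\bigr)\ \geqslant\ \Gamma(G).
\end{equation}

The key step compares $\Gamma(G)$ with its values on the fragments. For distinct classes $B$ and $S$, a \emph{link} is a component of $G-B-S$ that has neighbors in both $B$ and $S$. Let $\cR(B,S)$ be the set of components of $G-S$ that meet $B$. Each link lies in exactly one member of $\cR(B,S)$ and in exactly one member of $\cR(S,B)$.

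\begin{lemma}\label{key}
Fix a class $B$. For each class $S\ne B$, one can assign numbers $w(M)\leqslant t_S(M)-1$ to the links $M$ of $B$ and $S$ so that
\[\Gamma(G)-\sum_K\Gamma(G_K)=\sum_{S\ne B}\ \sum_{R\in\cR(B,S)}\Bigl(\gamma_S(R)-\sum_{M\subseteq R}w(M)\Bigr),\]
and every term in parentheses is nonnegative. Here $K$ runs over the components of $G-B$.
\end{lemma}
\begin{proof}
The class $B$ contributes to $\Gamma(G)$ exactly what the classes $\{x_K\}$ contribute to $\sum_K\Gamma(G_K)$. Fix $S\ne B$, and put $\cR:=\cR(B,S)$ and $\cK:=\cR(S,B)$. By Lemma~\ref{fragment}, we must compare the contribution of $S$ with those of the classes $S\cap K$ of the graphs $G_K$, for $K\in\cK$.

Let $L_K$ be the component of $G_K-(S\cap K)$ containing $x_K$. A component of $G-S$ that misses $B$ has a neighbor in $S$ but none in $B$. Such components are therefore precisely the components of the graphs $G_K-(S\cap K)$, for $K\in\cK$, other than the $L_K$. They have the same terminals in both settings, so their contributions cancel. Each $K\in\cK$ contains $|S\cap K|-1$ of them, and hence
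\[|\cR|=|S|-\sum_{K\in\cK}\bigl(|S\cap K|-1\bigr)=|\cK|.\]

Delete the members of $\cK$ from $G$. Each remaining component avoids $S$ and meets $B$, so it lies in a member of $\cR$. Each member of $\cR$ contains at least one of them. By Lemma~\ref{surplus}, each $R\in\cR$ contains exactly one, say $Z_R$, and $\partial(Z_R)$ is tight.

Every component of $K-S$, where $K\in\cK$, has a neighbor in $S$ because $K$ is connected. It follows that the components of $L_K-x_K$ are the links in $K$, and that the components of $R-Z_R$ are the links in $R$. For a link $M$, let $M^+$ be obtained from $M$ by adding a vertex $z$ and redirecting to $z$ all edges from $M$ to $B$. Then $L_K$ consists of the graphs $M^+$ with $M\subseteq K$, glued at $z=x_K$. Similarly, $R/Z_R$ consists of the graphs $M^+$ with $M\subseteq R$, glued at the contraction vertex. (If there are no such links, the graph is a single vertex.)

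For a link $M\subseteq K$, let $T_M:=N(S)\cap M$, and define
\[w(M):=\begin{cases}\gamma(M^+,T_M)&\text{if every edge of $\partial(K)$ has an end in $M$,}\\
\gamma(M^+,T_M\cup\{z\})&\text{otherwise.}\end{cases}\]
Since $T_M\neq\emptyset$, Lemma~\ref{gamma}(ii) gives $w(M)\leqslant t_S(M)-1$. The graph $L_K$ has a terminal outside $M$ exactly when $x_K$ has a neighbor outside $M$ in $G_K$, since such a neighbor lies in $S$ or in another link. By Lemma~\ref{gamma}(i), $L_K$ contributes exactly $\sum_{M\subseteq K}w(M)$ to $\Gamma(G_K)$. Regrouping the links according to $\cR$ proves the identity.

By the same reasoning, the value of $\gamma$ on $R/Z_R$ is a sum over the links $M\subseteq R$. The term for $M$ is $\gamma(M^+,T_M\cup\{z\})\geqslant w(M)$, unless every edge of $\partial(Z_R)$ has an end in $M$. In that case the term is $\gamma(M^+,T_M)$, and $\partial(Z_R)\subseteq\partial(K)$ for the member $K$ of $\cK$ containing $M$. Both cuts are tight and every edge lies in a perfect matching, so the cuts are equal. The term is then exactly $w(M)$. Lemma~\ref{gamma}(iii) now yields $\gamma_S(R)\geqslant\sum_{M\subseteq R}w(M)$.
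\end{proof}

\begin{theorem}\label{inequality}
Every matching covered graph $G$ satisfies $\lambda^*(G)\geqslant\Gamma(G)\geqslant\beta^*(G)$.
\end{theorem}
\begin{proof}
By \eqref{chain}, only the second inequality needs proof. We use induction on the order; order two is trivial. If some class $B$ has at least two vertices, the $B$-fragments are smaller than $G$, and Lemma~\ref{key} gives
\[\Gamma(G)\geqslant\sum_K\Gamma(G_K)\geqslant\sum_K\beta^*(G_K)=\beta^*(G).\]
Otherwise $G$ is bicritical, and $\Gamma(G)=\sum_y\gamma(G-y,N(y))$. If $G$ is a brick, each $G-y$ is a single block, so $\Gamma(G)=\sum_y(|N(y)|-2)=\beta^*(G)$.

In the remaining case, $G$ is a $2$-sum of bicritical graphs $G_1,G_2$ with common vertices $u,v$. Let $y\in V(G_1)-u-v$. Shrinking the connected subgraph $G_2-u$ of $G-y$ gives $G_1-y$, up to edge multiplicities. Hence $\gamma(G-y,N_G(y))\geqslant\gamma(G_1-y,N_{G_1}(y))$ by Lemma~\ref{gamma}(iii). The same holds with the sides exchanged.

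Next, $G-u$ is the union of $G_1-u$ and $G_2-u$. These meet in $v$, and each contains a neighbor of $u$ other than $v$. Since $u$ and $v$ are adjacent in both $G_i$, Lemma~\ref{gamma}(i) gives
\[\gamma(G-u,N_G(u))=\gamma(G_1-u,N_{G_1}(u))+\gamma(G_2-u,N_{G_2}(u)).\]
The same holds for $v$. Thus $\Gamma(G)\geqslant\Gamma(G_1)+\Gamma(G_2)\geqslant\beta^*(G)$.
\end{proof}

To describe the tight examples, we extend the family $\mathcal G$ of \cite{RK}. Let $\cG$ be the smallest family that contains the cycle of length two and all simple bricks, and is closed under two operations:
\begin{itemize}[itemsep=0pt]
\item taking a $2$-sum of two members of order at least four;
\item splicing a member at every vertex of one color class of a bipartite matching covered graph of order at least four.
\end{itemize}

\begin{proposition}\label{family}
Every matching covered graph $G\ne K_2$ satisfies $n^*(G)\geqslant\beta^*(G)$, with equality if and only if $G\in\cG$.
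\end{proposition}
\begin{proof}
Both $n^*=2(m-n)$ and $\beta^*$ are additive over the summands of a $2$-sum and over the fragments of a barrier. In the second operation, the other color class becomes a barrier whose fragments are the graphs spliced in. So equality holds throughout $\cG$.

For a graph of order two, or a brick, the inequality is immediate, and equality forces the cycle of length two or a simple brick. Any other $G$ has a class with at least two vertices, or is a $2$-sum by Proposition~\ref{bicritical}. The resulting fragments or summands are smaller than $G$ and differ from $K_2$, so induction applies.
\end{proof}

The next result completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{equality}
For a nonbipartite matching covered graph $G$ with no nontrivial $2$-cut, the following are equivalent:
\begin{enumerate}
\item $\lambda^*(G)=\beta^*(G)$,
\item $\beta^*(G)=n^*(G)$,
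\item $G\in\cG$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{family} and the inequalities $n^*\geqslant\lambda^*\geqslant\beta^*$, we need only show that (i) implies (ii). Assume (i). Equality holds throughout \eqref{chain}, so $c(v)=d(v)$ for all $v\in\Lambda(G)$, and $\gamma_S(R)=t_S(R)-2$ for all pockets. For every class $B$ we also have $\Gamma(G)=\beta^*(G)\leqslant\sum_K\Gamma(G_K)$, so all the terms in Lemma~\ref{key} vanish.

Let $B,S$ be distinct classes, and let $R\in\cR(B,S)$ be nontrivial. Then
\[|N(S)\cap B\cap R|+\sum_{M\subseteq R}t_S(M)-2\ \leqslant\ t_S(R)-2\ =\sum_{M\subseteq R}w(M)\ \leqslant\sum_{M\subseteq R}\bigl(t_S(M)-1\bigr).\]
A vertex $v$ of $N(S)\cap B\cap R$ has neighbors both in $S$ and in $R$, so it is \lm. Since $c(v)=d(v)$, it sends exactly one edge to $S$. Therefore
\begin{equation}\label{two}
(\text{number of links in }R)+(\text{number of edges from }R\cap B\text{ to }S)\leqslant2.
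\end{equation}
The same holds with $B$ and $S$ exchanged.

Now let $uv$ be an edge with $u\notin\Lambda(G)$ and $v\in\Lambda(G)$. Let $S$ and $B$ be the classes of $u$ and $v$, respectively. Let $E_0$ be the set of edges between $B$ and $S$, and let $U$ be the component of $G-E_0$ containing $v$. By Lemma~\ref{criterion}, $u$ is isolated in $G-E_0$ and $v$ is not. So $u\notin U$ and $|U|\geqslant2$. We claim that $|\partial(U)|\leqslant2$.

Form an auxiliary graph on $\cR(B,S)\cup\cR(S,B)$ in which each link is an edge joining the two members that contain it. Let $D$ be the component of this graph that includes the member of $\cR(B,S)$ containing $v$. That member is nontrivial since $v$ has a neighbor outside $S$, and the other members of $D$ are nontrivial since they contain links. Let $W$ be the union of the sets $R\cap B$ and $K\cap S$ over the members $R\in\cR(B,S)$ and $K\in\cR(S,B)$ of $D$. If $D$ has $h$ vertices, it has at least $h-1$ edges. Summing \eqref{two} over its vertices shows that at most $2h-2(h-1)=2$ edges of $E_0$ have an end in $W$.

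Consider two successive vertices of $B\cup S$ along a path in $G-E_0$. If both are in $B$, they lie in the same member of $\cR(B,S)$; symmetrically if both are in $S$. Otherwise, the segment between them runs through a link. Hence $U\cap(B\cup S)\subseteq W$. Since $\partial(U)\subseteq E_0$, the claim follows.

The graph $G$ is $2$-connected and has no nontrivial $2$-cut, so $\overline U=\{u\}$ and $d(u)=2$. Each neighbor of $u$ lies in $U\cap B$, and hence also has a neighbor outside $S$. So all neighbors of $u$ are \lm. Now $G$ is connected, and $\Lambda(G)\ne\emptyset$ because $\beta^*(G)>0$. It follows that every vertex outside $\Lambda(G)$ has a neighbor in $\Lambda(G)$, and so has degree two. Thus $n^*(G)=\lambda^*(G)=\beta^*(G)$.
\end{proof}

It remains to treat a nontrivial $2$-cut $C$. If its shores are odd, $C$ is tight, and we let $G_1,G_2$ be its contractions. If they are even, we obtain $G_1,G_2$ by deleting $C$ and joining its two ends on each side by a new edge. We call this \emph{splitting} $G$ along $C$. Both $G_i$ are smaller matching covered graphs, and the original vertices keep their degrees.

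The bricks of $G$ are those of $G_1$ and $G_2$. In the even case, this is because $G$ arises by $2$-summing $G_1$ and $G_2$ onto opposite edges of a $4$-cycle, where a summand of order two only changes an edge multiplicity. By parity, a $v$-matching uses exactly one edge of $C$ in the odd case, and both or neither in the even case. So it induces a $v$-matching of the $G_i$ containing $v$. Conversely, a $v$-matching of $G_i$ extends by a suitable perfect matching of the other graph. Thus $\lambda^*$ and $\beta^*$ are both additive under splitting, and we obtain all tight examples.

\begin{corollary}
Split a matching covered graph $G$ along nontrivial $2$-cuts, in any order, until none remains. Then $\lambda^*(G)=\beta^*(G)$ if and only if every resulting graph is bipartite or belongs to $\cG$.\qed
\end{corollary}

We close the section with the unweighted bound.

\begin{proof}[Proof of Theorem~\ref{unweighted}]
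Put $f:=\beta-2b+2$, and let (P) be the property that no class contains two \lm\ vertices. In a nonbipartite matching covered graph, every class has a pocket. So, by Theorem~\ref{pockets}, if such a graph has (P), then each class has exactly one pocket and exactly one \lm\ vertex.

We use induction on the order. If $G$ is bicritical, then (P) holds, and $\lambda=n=f$ by repeated use of Proposition~\ref{bicritical}. Otherwise let $B$ be a class with $|B|\geqslant2$. Let $K_1,\dots,K_r$ be the nontrivial components of $G-B$, with fragments $G_i$ and contraction vertices $x_i$. Each $G_i$ is nonbipartite since $K_i$ is factor-critical. We have $r\geqslant1$ and, using Lemma~\ref{fragment},
\[f(G)=\sum_if(G_i)-2(r-1),\qquad \lambda(G)=\sum_i|\Lambda(G_i)-x_i|+|\Lambda(G)\cap B|.\]

We claim that if $r\leqslant2$ and some $x_i\in\Lambda(G_i)$, then $B$ meets $\Lambda(G)$. Suppose not. Each vertex of $B$ then has all its neighbors in one class, and two vertices with a common neighbor determine the same class. This class is therefore constant on each component of $G-K_1-\dots-K_r$. By Lemma~\ref{surplus}, $N(B)$ meets at most two classes. But $c(x_i)\geqslant3$ in $G_i$, contradicting Lemma~\ref{fragment}.

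Thus $\lambda(G)\geqslant\sum_i\lambda(G_i)-(r-1)$ if $r\leqslant2$, and $\lambda(G)\geqslant\sum_i\lambda(G_i)-r$ always. By induction $\lambda(G)\geqslant f(G)$, with strict inequality if $r\geqslant2$.

If equality holds, then $r=1$ and $\lambda(G)=\lambda(G_1)=f(G_1)$. So $G_1$ has (P) and $|\Lambda(G)\cap B|\leqslant1$, whence $G$ has (P). Conversely, let $G$ have (P). Then $r=1$ and $|\Lambda(G)\cap B|=1$ by the first paragraph. Also $G_1$ has (P), so its class $\{x_1\}$ contains a \lm\ vertex. Hence $\lambda(G)=\lambda(G_1)=f(G_1)=f(G)$.

Finally, given the bricks and braces, join the bricks by $2$-sums into a graph of order $f$. If there are braces, join them by $2$-sums into a bipartite graph $H$, and take a $2$-sum of the two graphs with common vertices $u,v$. Each color class of $H$ is a barrier of the result. By Lemma~\ref{criterion}, no vertex of $H-u-v$ is \lm, so $\lambda\leqslant f$.
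\end{proof}

\section{\lm\ vertices in cubic graphs}\label{sec:cubic}

We first compute $\lambda$ for a $3$-connected cubic graph $G$ of order at least four. Fix a decomposition tree. As noted earlier, its cuts are $3$-cuts and its nodes are cubic and $3$-connected, so its braces have order at least six. Write $z'$ for the twin of a marker $z$.

Let $y$ be a vertex of a node. If $y$ is a marker, let $G_y$ be the contraction of $G$, along the cut that created $y$, in which $y$ is the contraction vertex. Otherwise let $G_y:=G$. Call $y$ \emph{lit} if it is \lm\ in $G_y$. Thus $\Lambda(G)$ consists of the lit vertices that are not markers.

\begin{lemma}\label{lit}
\begin{enumerate}
\item Twins are never both lit.
\item Every vertex of a brick is lit.
\item A vertex of a brace is lit if and only if the opposite color class of that brace contains a marker whose twin is lit.
\end{enumerate}
\end{lemma}
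\begin{proof}
The union of a $z$-matching of $G_z$ and a $z'$-matching of $G_{z'}$ would be a perfect matching of $G$ with three edges in a tight cut. This proves (i).

Let $y$ lie in the node $J$. Then $G_y$ arises from $J$ by splicing $G_{z'}$ at each marker $z\ne y$ of $J$. If $J$ is a brick, it has a $y$-matching, which extends by perfect matchings of the $G_{z'}$. This proves (ii).

Let $J$ be a brace. If a marker $z$ has the opposite color to $y$ and $z'$ is lit, take a $(y,z)$-matching of $J$ from Lemma~\ref{brace}(i). Extend it by a $z'$-matching of $G_{z'}$, and by perfect matchings at the other markers. Conversely, a $y$-matching of $G_y$ has an odd number of edges in each splicing cut. So it induces a spanning subgraph of $J$ with all degrees one or three, in which degree three occurs at $y$ and otherwise only at markers. The color classes of $J$ have equal size, so some marker $z$ of the opposite color has degree three. The restriction to $G_{z'}$ is then a $z'$-matching.
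\end{proof}

Rules (ii) and (iii) determine the lit vertices, since successive applications of (iii) move along a path in the tree. By (iii), each color class of a brace is entirely lit or entirely unlit. By (i) and (iii), at most one of the two is lit. Call a brace \emph{active} if one is, and call a tree edge \emph{live} if one of its markers is lit. Each end of a live edge is a brick or an active brace.

The bricks, active braces and live edges form a forest, whose components we call \emph{clusters}. For a cluster $C$ with $b(C)$ bricks and with braces of total weight $\omega(C)$, put
\[\delta(C):=\omega(C)-b(C)+1.\]

\begin{theorem}\label{exact}
With this notation, $\lambda(G)=\beta(G)+\sum_C\delta(C)$. Moreover, $\delta(C)\geqslant0$ for every cluster, and $\delta(C)\geqslant1$ unless $C$ is the whole tree.
\end{theorem}
\begin{proof}
Suppose that $C$ has $s$ braces, and bricks of total order $\beta(C)$. Its nodes contain $\beta(C)+\omega(C)+s$ lit vertices and $\omega(C)+s$ unlit ones. Each of its $b(C)+s-1$ edges accounts for one marker of each kind, and every lit marker is accounted for. Hence $C$ contains $\beta(C)+\delta(C)$ vertices of $\Lambda(G)$, which proves the formula. Also, exactly $\delta(C)$ unlit vertices are left over, so $\delta(C)\geqslant0$. If a tree edge leaves $C$, its marker in $C$ is one of these.
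\end{proof}

Splitting a $2$-connected cubic graph along $2$-cuts for as long as possible yields its \emph{$3$-connected pieces}, and $\lambda$ is additive over them. Let $\Theta$ be the cubic graph of order two. If a graph other than $\Theta$ has $q+1$ pieces, its bricks and braces are those of the pieces other than $\Theta$, together with $q$ braces of order four \cite[Proposition 1.25]{RK}. By reversing the splitting, any nonempty list of $3$-connected cubic graphs can be glued into a graph with those pieces.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Apply Theorem~\ref{exact} to each piece other than $\Theta$. Let $\ell\geqslant1$ be the total number of clusters, and $s$ the total weight of the active braces. Then
\[\lambda-\beta=\sum_C\delta(C)=s-b+\ell\geqslant\max\{0,\ s-b+1\}.\]
It suffices to show that $s\geqslant b-q$, for then $s\geqslant\sigma$. Suppose not. Then $\sum_C(\delta(C)-1)=s-b\leqslant-(q+1)$, so at least $q+1$ clusters have $\delta=0$. Each of these is the whole tree of a piece, and there are only $q+1$ pieces. Hence all braces of order at least six are active. But then $s=\omega\geqslant b-q$ by \eqref{order}, a contradiction.

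For sharpness, choose braces of total weight $\sigma$, and splice them into a bipartite graph $H[A,B]$; then $|A|=|B|=\sigma+1$. Splice the remaining braces of order at least six into a bipartite graph $H'$. In either case, use $\Theta$ if there are no braces to splice. Splicing preserves $3$-connectivity of cubic graphs \cite[Proposition 1.9]{RK}. All splicing cuts used here and below come from barriers, so the bricks and braces are preserved.

Suppose first that $\sigma\geqslant b$. Splice the $b$ bricks and $H'$ at $b+1$ distinct vertices of $A$. Then $B$ is a barrier, whose fragments are the bricks, $H'$ and copies of $\Theta$. A vertex outside $B$ is \lm\ only if it is so in its fragment \cite[Lemma 3.4]{RK}. Thus $\lambda\leqslant(\beta-b)+|B|=\beta+\sigma-b+1$. Gluing on $q$ copies of $\Theta$ supplies the braces of order four and leaves $\lambda$ unchanged.

Now suppose that $b-q\leqslant\sigma\leqslant b-1$. Splice $\sigma+1$ of the bricks at the vertices of $A$; the order of the result is the total order of these bricks. Glue it to the other $b-\sigma-1$ bricks, to $H'$, and to $q-b+\sigma$ copies of $\Theta$. There are $q+1$ pieces, so the bricks and braces are as required. The nonbipartite pieces have total order $\beta$, and hence $\lambda\leqslant\beta$.
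\end{proof}

\end{document}
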